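\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setenumerate[1]{label=(\arabic*)}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
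\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Bousfield localization without smallness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henry proved that an accessible weak model category has a left Bousfield
localization at every set of maps, and a right Bousfield localization at
every accessible right localizer. We show that the accessibility and size
hypotheses can all be removed if and only if the weak Vop\v{e}nka principle
holds. Under this axiom, any weak model structure on a locally presentable
category has left and right localizations at any class of maps, with
functorial factorizations. They are semi-model or two-sided model categories
when the original one is, and Quillen model categories under the usual
properness assumption. The main step is that the axiom is equivalent to the
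statement that every class of maps in a locally presentable category
generates a functorial weak factorization system. Without any large
cardinal axiom, we also determine exactly when an accessible weak model
category has an accessible localization at a given class.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite[Theorems 7.3 and 7.11]{H}, S.~Henry constructs Bousfield
localizations of weak model categories with no properness assumption,
extending work of C.~Barwick \cite{Barwick} and of M.~Batanin and D.~White
\cite{BW}. Two kinds of smallness remain in these theorems. The weak
factorization systems must be accessible, and the maps to be inverted must
form a set (for left localizations) or an accessible right localizer (for
right localizations). The present paper determines when one can do without
them.

\begin{theorem}\label{th:main}
The following are equivalent.
\begin{enumerate}
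\item\label{m:wvp} The weak Vop\v{e}nka principle (WVP).
\item\label{m:wfs} For every class $J$ of maps in a locally presentable
category, the pair $({}^\square(J^\square),J^\square)$ is a weak
factorization system and admits a functorial factorization.
\item\label{m:all} Every weak model structure on a locally presentable
category has a left and a right Bousfield localization at every class of
arrows.
\item\label{m:left} Every proper combinatorial model category has a left
Bousfield localization at every class of arrows.
\item\label{m:right} Every proper combinatorial model category has a right
Bousfield localization at every class of arrows.
\item\label{m:one} Every Quillen model structure on a locally presentable
category has a left Bousfield localization at every single arrow.
\end{enumerate}
\end{theorem}

Localizations are meant here as weak model categories
(Definition~\ref{def:loc}). The results are distributed as follows.

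\begin{itemize}
\item In Section~\ref{sec:wfs} we construct the factorizations in
\ref{m:wfs}, and in Section~\ref{sec:functorial} we make them functorial.

\item In Section~\ref{sec:Bousfield} we deduce \ref{m:all}. The
localizations have the universal property and the semi-model properties
established in \cite{H} in the accessible case. A left (resp.\ right) proper
Quillen model category has all its left (resp.\ right) localizations as
Quillen model categories.

\item In Section~\ref{sec:necessity} we prove the converses. By
\ref{m:left} and \ref{m:one}, WVP is needed to remove either one of the two
hypotheses of \cite[Theorem 7.3]{H}.

\item Section~\ref{sec:accessible} uses no large cardinal axiom. We show
that an accessible weak model category has an accessible left localization at
a class $S$ exactly when the $S$-local objects are those carrying an algebra
structure for some accessible pointed endofunctor, and dually for right
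localizations. This gives a characterization of the kind asked for in
\cite[Remark 7.5]{H}.
\end{itemize}

Earlier work on proper classes mostly uses Vop\v{e}nka's principle, which is
strictly stronger than WVP, to reduce to a set of maps or objects in a
combinatorial model category. See \cite{RT,CC} for left localizations and
\cite{Chorny,LM} for right localizations. Under WVP, G.~Lo~Monaco \cite{LM}
and C.~Casacuberta and J.~Guti\'errez \cite{CG} obtain reflections in
presentable $\infty$-categories and in homotopy categories, and \cite{CG}
shows that WVP is necessary for this.

The closest result to ours is in \cite[Section 6]{CG}. The authors ask
whether WVP gives all left Bousfield localizations of left proper
combinatorial model categories. Their general result assumes that all objects
are cofibrant, and produces a right semi-model structure whose factorizations
are not known to be functorial. They obtain a model structure under further
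hypotheses. Theorem~\ref{th:Bousfield} answers their question affirmatively,
with functorial factorizations and without cofibrant generation.

As a by-product, WVP implies that every cotorsion pair of modules is complete
(Corollary~\ref{cor:Salce}). S.~Cox \cite{Cox} had proved the consistency of
this statement for hereditary rings, relative to Vop\v{e}nka's principle, and
left the case of general rings as a question.

We work in G\"odel--Bernays set theory with global choice, and categories are
locally small. One may instead work inside a Grothendieck universe
$V_\delta$, in which case WVP says that $\delta$ is a Woodin cardinal
\cite{Wilson}. Our converses concern the existence of all localizations. They
do not decide whether particular ones, such as the cohomological
localizations of spaces, exist in ZFC.

\section{Preliminaries and terminology}

This section fixes the terminology and states the results that we borrow.

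\begin{definition}[\cite{ART}]
\emph{WVP} states that there is no sequence of graphs
$(G_\alpha)_{\alpha\in\Ord}$ such that $\Hom(G_\alpha,G_\beta)$ is a
singleton for $\alpha\geqslant\beta$ and is empty for $\alpha<\beta$.
\end{definition}

It follows from Vop\v{e}nka's principle, which states that there is no proper
class of graphs having only identities as homomorphisms between them
\cite{ART}.

\begin{theorem}[T.~Wilson \cite{Wilson}]\label{th:Wilson}
WVP holds if and only if for every class $z$ there is a cardinal $\kappa$
with the following property. For every ordinal $\beta$ there is an elementary
embedding $j\colon V\to M$ into a transitive class, with critical point
$\kappa$, such that $j(\kappa)>\beta$, $V_\beta\subset M$ and
$j(z)\cap V_\beta=z\cap V_\beta$.
\end{theorem}

Here $j(z)=\bigcup_\alpha j(z\cap V_\alpha)$. Such a $\kappa$ is called
\emph{$z$-strong}.

\begin{notation}\label{not:pairs}
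We write $J^\square$ and ${}^\square J$ for the classes of maps with the
right and the left lifting property against $J$. A \emph{lifting pair} is a
pair $(L,R)$ with $L={}^\square R$ and $R=L^\square$. We call $L$ a
\emph{left class} and $R$ a \emph{right class}. The pair is \emph{generated}
by $J$ if $R=J^\square$. It is a weak factorization system if every map is an
$L$-map followed by an $R$-map. A \emph{functorial factorization} is a choice
of such factorizations which is a functor on the arrow category.

Left classes are stable under intersection, and under inverse image by left
adjoints. In particular, for an adjunction between categories with lifting
pairs, it is equivalent that the left adjoint sends a generating class into
the left class, that it preserves left classes, and that the right adjoint
preserves right classes.
\end{notation}

We use the terminology of \cite{H}. A \emph{premodel category} is a complete
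and cocomplete category with two weak factorization systems, (cofibrations,
anodyne fibrations) and (anodyne cofibrations, fibrations), in which anodyne
cofibrations are cofibrations. It is \emph{accessible} if the category is
locally presentable and both systems have an accessible functorial
factorization \cite[Theorem B.5]{H}. \emph{Core} cofibrations are those with
cofibrant domain, and core fibrations those with fibrant target. A
cofibration is \emph{acyclic} if it lifts against core fibrations, and
dually. The structure is \emph{(core) left saturated} if (core) acyclic
cofibrations are anodyne, and dually.

A \emph{strong cylinder} for a core cofibration $i\colon A\to B$ is a
factorization $B\sqcup_AB\to I\to B$ of the codiagonal whose first map is a
cofibration and whose first leg $B\to I$ is acyclic. A \emph{weak cylinder}
is defined in the same way, except that one factors the composite of the
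codiagonal with some acyclic cofibration $B\to D$. We write $\nabla i$ for
the cofibration $B\sqcup_AB\to I$ of any weak cylinder. Path objects are
dual. A \emph{weak model category} is a premodel category in which
cofibrations from a cofibrant to a fibrant object have strong cylinders, and
fibrations from a cofibrant to a fibrant object have strong path objects.
Every core cofibration then has a weak cylinder
\cite[Construction 2.14]{H}.

We need the following facts about a weak model category $\Ccal$.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} A core cofibration or core fibration is acyclic if and only
if it is an equivalence, that is, invertible in $\Ho(\Ccal)$. Left Quillen
functors preserve acyclic cofibrations
\cite[Theorem 2.10 and Lemma 2.22]{H}.

\item\label{W2} Let $p\colon X\to Y$ be a core fibration and $i$ a core
cofibration. If $X\to1$ lifts against $i$ and $Y\to 1$ lifts against some
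$\nabla i$, then $p$ lifts against $i$ \cite[Lemma 7.2]{H}.

\item\label{W3} $\Ccal$ is a left semi-model category if and only if every
cofibrant object has a strong cylinder and $\Ccal$ is core left saturated and
right saturated. The dual holds for right semi-model categories
\cite[Theorems 3.7 and 3.8]{H}. If $\Ccal$ is both, it is called
\emph{two-sided}. Quillen model categories are two-sided.

\item\label{W4} A two-sided model category is a Quillen model category as
soon as every object $X$ has an anodyne fibration $X^c\to X$ from a cofibrant
object and an anodyne cofibration $X\to X^f$ to a fibrant object whose
composite is an equivalence \cite[Proposition 5.3]{H}.
\end{enumerate}

\begin{definition}\label{def:loc}
Let $S$ be a class of arrows of $\Ho(\Ccal)$. Let $J_S$ be the class of maps
obtained by applying $\nabla$ finitely many times, with all possible choices,
to a core cofibration that is isomorphic in $\Ho(\Ccal)$ to a member of $S$.
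An object $X$ is \emph{$S$-local} if it is fibrant and $X\to1$ lifts against
$J_S$.

A \emph{left Bousfield localization} at $S$ is a weak model structure on
$\Ccal$ which has the same cofibrations, has at least the same anodyne
cofibrations, and whose fibrant objects are the $S$-local objects. The notions
of \emph{$S$-colocal} object and \emph{right Bousfield localization} are
obtained by passing to $\Ccal^\op$.
\end{definition}

\begin{remark}
This is the notion of locality of \cite[Remark 7.7]{H}. In a Quillen model
category it is the usual one. Indeed, a fibrant object $X$ lifts against a
core cofibration $i$ if and only if $\Map(i,X)$ is surjective on $\pi_0$, and
$\Map(\nabla i,X)$ is the homotopy diagonal of $\Map(i,X)$. A map of spaces
is an equivalence exactly when it and all its iterated diagonals are
surjective on $\pi_0$.
\end{remark}

\section{Weak factorization systems from arbitrary classes}
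\label{sec:wfs}

In this section we prove:

\begin{theorem}\label{th:wfs}
Assume WVP. Every lifting pair on a locally presentable category is a weak
factorization system.
\end{theorem}

We run the dual of the small object argument. It has no reason to terminate
by cosmallness, and we use the following lemma instead. A tower
$Z\colon\Ord^\op\to\Dcal$ is \emph{continuous} if
$Z_\delta=\lim_{\alpha<\delta}Z_\alpha$ for every nonzero limit ordinal
$\delta$.

\begin{lemma}\label{lem:tower}
Assume WVP. For every continuous tower $Z$ in a locally presentable category,
there is an ordinal $\kappa$ such that $Z_{\kappa+1}\to Z_\kappa$ has a
section.
\end{lemma}

The map $s$ below is the one used by Wilson to deduce the semi-weak
Vop\v{e}nka principle from strong cardinals \cite[Section 1]{Wilson}. What we
add is that continuity makes it a section.

\begin{proof}
A locally presentable category has a fully faithful, limit preserving functor
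to a presheaf category \cite[Theorem 1.46]{AR}. So we may assume that $Z$ is
a tower of presheaves on a small category $\Acal$. Write
$p_{\alpha\gamma}\colon Z_\gamma\to Z_\alpha$ for the transition maps. Let
$z$ be the class function $z(\alpha)=(\Acal,Z|_{\leqslant\alpha})$, and let
$\kappa$ be $z$-strong. Choose $\beta$ such that
$(\alpha,z(\alpha))\in V_\beta$ for all $\alpha\leqslant\kappa+1$, and take
$j$ as in Theorem~\ref{th:Wilson}. Then $j(z)(\alpha)=z(\alpha)$ for
$\alpha\leqslant\kappa+1$.

For $\alpha<\kappa$, the set $j(z(\alpha))=j(z)(\alpha)=z(\alpha)$ has rank
less than $j(\kappa)$. By elementarity $z(\alpha)\in V_\kappa$. Hence $j$
fixes every object and arrow of $\Acal$, and every element of $Z_\alpha$ for
$\alpha<\kappa$.

Let $Z'=j(Z|_{\leqslant\kappa})$. This is a tower of presheaves on $\Acal$,
indexed by the ordinals $\leqslant j(\kappa)$, with transition maps that we
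denote by $p'$. By elementarity it extends the tower in $j(z)(\alpha)$ for
every $\alpha<j(\kappa)$. So it agrees with $Z$ up to and including stage
$\kappa+1$. As $j$ fixes $\Acal$ pointwise, $x\mapsto j(x)$ is a map of
presheaves $Z_\kappa\to j(Z_\kappa)=Z'_{j(\kappa)}$. Define
\[ s\colon Z_\kappa\to Z_{\kappa+1},\qquad
   s(x)=p'_{\kappa+1,j(\kappa)}(j(x)). \]
For every $\alpha<\kappa$ we have
\[ p_{\alpha,\kappa+1}(s(x))=p'_{\alpha,j(\kappa)}(j(x))
   =j(p_{\alpha\kappa}(x))=p_{\alpha\kappa}(x). \]
Since $Z_\kappa=\lim_{\alpha<\kappa}Z_\alpha$, this gives
$p_{\kappa,\kappa+1}(s(x))=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wfs}]
Let $(L,R)$ be a lifting pair on $\Ccal$, and suppose that $f\colon X\to Y$
has no $(L,R)$-factorization. Let $\Dcal$ be the category of all
factorizations $X\to Z\to Y$ of $f$. It is a coslice of $\Ccal/Y$, so it is
locally presentable \cite[Proposition 1.57]{AR}, and limits of nonempty towers
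in $\Dcal$ are computed in $\Ccal$.

Let $Z\in\Dcal$ be such that $Z\to Y$ is in $R$. Then $X\to Z$ is not in $L$,
so it has an unsolvable lifting problem against some $R$-map $U\to W$. This
lifting problem makes $Z^+=Z\times_WU$ into an object of $\Dcal$. The
projection $Z^+\to Z$ is in $R$. It has no section in $\Dcal$, since a
section would solve the lifting problem.

Using global choice, put $Z_0=Y$ and $Z_{\alpha+1}=Z_\alpha^+$, and take
limits at limit ordinals. Each $Z_\alpha\to Y$ is in $R$, because a right
class is closed under transfinite composition of continuous towers. The
recursion therefore goes through all the ordinals, and the resulting tower in
$\Dcal$ contradicts Lemma~\ref{lem:tower}.
\end{proof}

\begin{cor}\label{cor:Salce}
Assume WVP. Every cotorsion pair $(\Acal,\Bcal)$ of modules over a ring is
complete.
\end{cor}

\begin{proof}
Let $J$ be the class of monomorphisms with cokernel in $\Acal$. Given a
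module $M$, factor $0\to M$ as $0\to N\xrightarrow{p}M$ in the system
generated by $J$. Epimorphisms with kernel in $\Bcal$ belong to $J^\square$.
So every extension of $N$ by a member of $\Bcal$ splits, and $N\in\Acal$. The
map $p$ is onto because free modules are in $\Acal$. If
$0\to\Omega\to F\to A\to0$ is exact, with $F$ free and $A\in\Acal$, then the
lifting property of $p$ extends every map $\Omega\to\ker p$ to $F$. Hence
$\Ext^1(A,\ker p)=0$ and $\ker p\in\Bcal$. The existence of such a map $p$
for every $M$ is the definition of completeness.
\end{proof}

\section{Functorial factorizations}
\label{sec:functorial}

The stage at which the tower above stops depends on the map being factored,
so the construction is not functorial. Nevertheless:

\begin{theorem}\label{th:functorial}
Assume WVP. Every lifting pair $(L,R)$ on a locally presentable category
$\Ccal$ admits a functorial factorization.
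\end{theorem}

We build the factorization on larger and larger small categories of arrows,
without ever changing what has been constructed. The induction is modelled on
the one for Reedy categories and their generalization in \cite{BM}. There is
no degree function here, and Theorem~\ref{th:wfs} is used to treat many
objects at each step.

\begin{construction}
Let $I$ be a skeleton of the arrow category of $\Ccal$. It is locally
presentable, hence well-powered and co-well-powered, and it has (strong
epimorphism, monomorphism) factorizations \cite[Section 1.D]{AR}. Call a small
full subcategory $K\subset I$ \emph{closed} if it is stable under subobjects
and strong quotients. Every set of objects generates a closed subcategory.

For $K$ closed, let $K^e$ be the subcategory with the same objects and with
the strong epimorphisms of $I$ as arrows. Restriction
$\Ccal^K\to\Ccal^{K^e}$ has a left adjoint $\Phi_K$. For $x\in K$, the
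connected components of the comma category $K^e/x$ correspond, by taking
images, to the subobjects of $x$. Each component has that subobject as a
terminal object. Therefore
\begin{equation}\label{eq:Phi}
 (\Phi_KF)(x)=\coprod_{y\subset x}F(y).
\end{equation}
Let $(L_K,R_K)$ be the lifting pair on $\Ccal^K$ generated by the maps
$\Phi_K(l)$, where $l$ is a map of $\Ccal^{K^e}$ that is levelwise in $L$.
Thus a map is in $R_K$ if and only if its restriction to $K^e$ lifts against
all levelwise $L$-maps.
\end{construction}

\begin{lemma}\label{lem:Reedy}
Let $K\subset K'$ be closed subcategories.
\begin{enumerate}
\item\label{R1} $L_K$-maps are levelwise in $L$, and $R_K$-maps are levelwise
in $R$.
\item\label{R2} Restriction to $K$ sends $L_{K'}$ into $L_K$ and $R_{K'}$
into $R_K$.
\item\label{R3} Assume WVP. A map of $\Ccal^{K'}$ that is invertible on $K$
factors as an $L_{K'}$-map followed by an $R_{K'}$-map, both invertible on
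$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{R1} Evaluation at $x$ is a left adjoint, and by \eqref{eq:Phi} it sends
the generators into $L$. This proves the first claim. The left adjoint
$c\mapsto K^e(x,-)\cdot c$ of evaluation on $\Ccal^{K^e}$ sends $L$-maps to
levelwise $L$-maps, which proves the second.

\ref{R2} Restriction is a left adjoint, and by \eqref{eq:Phi} it sends
generators to generators. So it preserves left classes. No arrow of $K'^e$
goes from an object of $K$ to an object outside $K$. Hence the left adjoint of
the restriction $\Ccal^{K'^e}\to\Ccal^{K^e}$ is extension by the initial
object. It preserves levelwise $L$-maps, so restriction preserves right
classes.

\ref{R3} Consider the lifting pair on $\Ccal^{K'}$ generated by the maps
$\Phi_{K'}(l)$ with $l$ levelwise in $L$ and invertible on $K$. By
\eqref{eq:Phi} these generators are invertible on $K$. So its left class
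consists of $L_{K'}$-maps that are invertible on $K$. By
Theorem~\ref{th:wfs}, the given map factors as $pi$ for this lifting pair.
Then $i$, and hence $p\colon U\to W$, is invertible on $K$. It remains to
show that $p\in R_{K'}$.

Let $l\colon F\to G$ be a levelwise $L$-map of $\Ccal^{K'^e}$, and let
$a\colon F\to U$ and $b\colon G\to W$ be maps of $\Ccal^{K'^e}$ with $pa=bl$.
Define $H\in\Ccal^{K'^e}$ to be $G$ on $K$ and $F$ outside $K$. On an arrow
$e\colon x\to y$ with $x\notin K$ and $y\in K$, put $H(e)=l_yF(e)$. Then $l$
factors as $F\to H\to G$, where $H\to G$ is levelwise in $L$ and invertible
on $K$. Define $a'\colon H\to U$ to be $p^{-1}b$ on $K$ and $a$ outside $K$.
It is natural, since for $e$ as above
\[ a'_yH(e)=p_y^{-1}b_yl_yF(e)=a_yF(e)=U(e)a'_x. \]
It extends $a$, and with $b$ it forms a lifting problem of $H\to G$ against
$p$. This problem has a solution by the choice of $p$, and that solution also
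solves the original problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:functorial}]
Let $X,Y\colon I\to\Ccal$ be the domain and codomain functors. It suffices to
factor the canonical map $X\to Y$ as a levelwise $L$-map followed by a
levelwise $R$-map. We use the same letters for the restrictions of these
functors.

Let $K_\alpha$ be the closed subcategory generated by the objects of rank
less than $\alpha$. These form a continuous chain, with $K_0=\emptyset$ and
union $I$. We construct factorizations $X\to E_\alpha\to Y$ in
$\Ccal^{K_\alpha}$, each extending the previous ones. At limit ordinals we
take the union.

Given $E_\alpha$, let $\rho$ be restriction from $K_{\alpha+1}$ to
$K_\alpha$, and let $\rho_!$ and $\rho_*$ be its fully faithful left and
right adjoints. Put
\[ A_\alpha=X\sqcup_{\rho_!\rho X}\rho_!E_\alpha,\qquad
   B_\alpha=Y\times_{\rho_*\rho Y}\rho_*E_\alpha. \]
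A map $A_\alpha\to U$ consists of a map $X\to U$ and an extension
$E_\alpha\to\rho U$ of its restriction, and dually for $B_\alpha$. Both
objects restrict to $E_\alpha$. So $X\to Y$ factors through a canonical map
$A_\alpha\to B_\alpha$ which is the identity of $E_\alpha$ on $K_\alpha$. By
Lemma~\ref{lem:Reedy}\ref{R3} and global choice, we factor this map as
\[ A_\alpha\xrightarrow{\ i_\alpha\ }E_{\alpha+1}
   \xrightarrow{\ p_\alpha\ }B_\alpha,\qquad
   i_\alpha\in L_{K_{\alpha+1}},\quad p_\alpha\in R_{K_{\alpha+1}}. \]
Up to replacing $E_{\alpha+1}$ by an isomorphic functor, it extends
$E_\alpha$, and both maps are the identity on $K_\alpha$.

We claim that $X\to E_\alpha$ is in $L_{K_\alpha}$. Given a lifting problem
against a map $q\colon U\to W$ in $R_{K_\alpha}$, we construct compatible
solutions over $K_\beta$ by induction on $\beta\leqslant\alpha$. A solution
over $K_\beta$, together with $X\to U$, gives a map $A_\beta\to U$ over
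$K_{\beta+1}$. This yields a lifting problem of $i_\beta$ against the
restriction of $q$. It is solvable by Lemma~\ref{lem:Reedy}\ref{R2}, and a
solution extends the given one to $K_{\beta+1}$. At limit ordinals we take the
union.

The same induction, with $B_\beta$ and $p_\beta$ in place of $A_\beta$ and
$i_\beta$, shows that $E_\alpha\to Y$ is in $R_{K_\alpha}$. By
Lemma~\ref{lem:Reedy}\ref{R1}, the union of the $E_\alpha$ is the required
factorization.
\end{proof}

\section{Left and right Bousfield localizations}
\label{sec:Bousfield}

We first show, without any set-theoretic assumption, that the existence of a
localization is only a question of factorization. Apart from the last point,
the arguments are adapted from those of \cite[Theorems 7.3 and 7.18]{H}.

\begin{construction}\label{constr:loc}
Let $\Ccal$ be a weak model category and $S$ a class of arrows of
$\Ho(\Ccal)$. We define:
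\begin{itemize}
\item $P_S$, the class of fibrations between $S$-local objects;
\item $A_S$, the left class consisting of the cofibrations in
${}^\square P_S$;
\item $A^c_S\subset A_S$, the left class generated by the anodyne
cofibrations and the core cofibrations belonging to $A_S$.
\end{itemize}
If $A_S$ is the left class of a weak factorization system, we say that
$\Lb_S\Ccal$ \emph{exists}. It is the premodel category with the same
cofibrations as $\Ccal$ and with $A_S$ as its anodyne cofibrations. We define
$\Lb_S^c\Ccal$ from $A^c_S$ in the same way, and $\Rb_S\Ccal$ and
$\Rb^c_S\Ccal$ dually.
\end{construction}

\begin{prop}\label{prop:loc}
Whenever it exists, each of $\Lb_S\Ccal$ and $\Lb^c_S\Ccal$ has the following
properties.
\begin{enumerate}
\item\label{L1} It is a left Bousfield localization at $S$. Its core
fibrations are the maps in $P_S$, and the arrows of $S$ become invertible in
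its homotopy category.
\item\label{L2} $\Lb_S\Ccal$ is left saturated, and $\Lb^c_S\Ccal$ is core
left saturated.
\item\label{L3} Let $F\colon\Ccal\to\Dcal$ be a left Quillen functor to a
left saturated (resp.\ core left saturated) weak model category. Then $F$ is
left Quillen on $\Lb_S\Ccal$ (resp.\ $\Lb^c_S\Ccal$) if and only if $\Ho(F)$
inverts $S$.
\item\label{L4} If $\Ccal$ is a left semi-model category, so are both. If
$\Ccal$ is a right semi-model category or a two-sided model category, so is
$\Lb_S\Ccal$.
\item\label{L5} If $\Ccal$ is a left proper Quillen model category, then
$\Lb_S\Ccal$ is a Quillen model category.
\end{enumerate}
The dual statements hold for $\Rb_S\Ccal$ and $\Rb^c_S\Ccal$.
\end{prop}

\begin{proof}
\ref{L1} and \ref{L2}. As $J_S$ is closed under $\nabla$, \ref{W2} shows that
$J_S\subset A_S$, and hence $J_S\subset A^c_S$. In either structure, the
anodyne cofibrations contain $J_S$ and the anodyne cofibrations of $\Ccal$,
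so fibrant objects are $S$-local. They are contained in $A_S$, so the maps in
$P_S$ are fibrations. The fibrant objects are therefore exactly the $S$-local
ones, and the core fibrations are exactly the maps in $P_S$. It follows that
the acyclic cofibrations are the maps in $A_S$, which gives \ref{L2}.

Acyclic cofibrations of $\Ccal$ remain acyclic, so strong cylinders of
$\Ccal$ remain strong cylinders. Let $X\to Y$ be in $P_S$, and let
$X\to Q\to X\times_YX$ be a strong path object for it in $\Ccal$. The
projection $X\times_YX\to X$ lifts against $J_S$, being a pullback of a map in
$P_S$. The map $Q\to X$ lifts against $J_S$, being an acyclic fibration. So
$X\times_YX$ and $Q$ are $S$-local, and $Q$ is a strong path object in the
new structure. Hence the new structure is a weak model category.

Every arrow of $\Ho(\Ccal)$ is isomorphic to a core cofibration. For an arrow
of $S$, this cofibration is in $J_S$, so it is acyclic in the new structure.
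It is then invertible in the new homotopy category by \ref{W1}.

\ref{L3} The condition is necessary by \ref{L1}. Conversely, suppose that
$\Ho(F)$ inverts $S$. If $i\colon A\to B$ is an acyclic core cofibration of
$\Dcal$, then so is any $\nabla i$: its composite with the acyclic cofibration
$B\to B\sqcup_AB$ is acyclic, and \ref{W1} applies. Since $F$ preserves weak
cylinders, induction shows that $F(J_S)$ consists of acyclic core
cofibrations, and these are anodyne. The right adjoint of $F$ therefore sends
fibrant objects to $S$-local objects, and core fibrations into $P_S$. So
$F(A_S)$ consists of acyclic cofibrations. If $\Dcal$ is left saturated they
are all anodyne. If $\Dcal$ is core left saturated, $F$ sends the generators
of $A^c_S$ to anodyne cofibrations, which suffices by
Notation~\ref{not:pairs}.

\ref{L4} We have seen that strong cylinders, and strong path objects of
$S$-local objects, are inherited from $\Ccal$. A (core) acyclic fibration of
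the localization is a (core) acyclic fibration of $\Ccal$, and the anodyne
fibrations are unchanged. So (core) right saturation is inherited as well. The
claim follows from \ref{L2} and \ref{W3}.

\ref{L5} By \ref{L4}, $\Lb_S\Ccal$ is two-sided, and we check the condition in
\ref{W4}. Given $X$, choose a cofibrant replacement $X^c\to X$ which is a
trivial fibration of $\Ccal$, and a map $X^c\to T$ in $A_S$ with $T$
$S$-local. Choose a trivial cofibration $X\sqcup_{X^c}T\to X^f$ of $\Ccal$
with $X^f$ fibrant in $\Ccal$. Then $X\to X^f$ is in $A_S$. By left
properness, $T\to X^f$ is a weak equivalence of $\Ccal$.

By the homotopy extension property, a fibrant object $U$ lifts against a core
cofibration $i$ if and only if $\Ho(\Ccal)(i,U)$ is surjective. Hence $X^f$
is $S$-local, as $T$ is. Factor $T\to X^f$ in $\Ccal$ as a trivial
cofibration followed by a trivial fibration. In $\Lb_S\Ccal$ these are a core
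acyclic cofibration and a core acyclic fibration. So the composite
$X^c\to T\to X^f$ is an equivalence of $\Lb_S\Ccal$, and it is equal to
$X^c\to X\to X^f$.
\end{proof}

By \ref{L3} and its dual, these structures agree with the ones of the same
name in \cite{H} whenever both are defined. In the situation of \ref{L5},
mapping spaces into $S$-local objects are the same in $\Ccal$ and in
$\Lb_S\Ccal$. So the weak equivalences of $\Lb_S\Ccal$ are the usual
$S$-local equivalences.

\begin{theorem}\label{th:Bousfield}
Assume WVP. Let $\Ccal$ be a weak model category such that $\Ccal$ or
$\Ccal^\op$ is locally presentable, and let $S$ be any class of arrows of
$\Ho(\Ccal)$. Then $\Lb_S\Ccal$, $\Lb^c_S\Ccal$, $\Rb_S\Ccal$ and
$\Rb^c_S\Ccal$ exist, have functorial factorizations, and satisfy
Proposition~\ref{prop:loc}.

In particular, if $\Ccal$ is a Quillen model category, then $\Lb_S\Ccal$ and
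$\Rb_S\Ccal$ are two-sided model categories. The first is a Quillen model
category if $\Ccal$ is left proper, and the second if $\Ccal$ is right proper.
\end{theorem}

\begin{proof}
The property that every lifting pair has a functorial factorization is
self-dual. By Theorem~\ref{th:functorial} it holds for both $\Ccal$ and
$\Ccal^\op$. Apply it to the lifting pairs of Construction~\ref{constr:loc}
and to those of $\Ccal$.
\end{proof}

\begin{remark}
Properness cannot be omitted from the last sentence, by R.~Barton's example
\cite[Example 5.4]{H}. Some hypothesis on the underlying category is also
needed. The ordered class consisting of $\Ord$ followed by $\Ord^\op$ has all
small limits and colimits. Give it the model structure whose weak equivalences
are the identities, and let $S=\{0\to\alpha\mid\alpha\in\Ord\}$. The local
objects are the elements of $\Ord^\op$. There is no least one, so $0$ can
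have no fibrant replacement in a localization.
\end{remark}

\section{Necessity of the weak Vop\v{e}nka principle}
\label{sec:necessity}

Sections~\ref{sec:wfs} to \ref{sec:Bousfield} prove
\ref{m:wvp}$\Rightarrow$\ref{m:wfs}$\Rightarrow$\ref{m:all} in
Theorem~\ref{th:main}, and \ref{m:all} contains \ref{m:left}, \ref{m:right}
and \ref{m:one} as special cases. In this section we assume that WVP fails and
refute these three statements. For \ref{m:left} this also follows from known
results (see \cite[Section 6.D]{AR} and \cite{CG}), but a single construction
deals with all three.

\begin{construction}
Let $(G_\alpha)_{\alpha\in\Ord}$ be a counterexample to WVP. Vop\v{e}nka's
principle also fails, so there are graphs $(H_\alpha)_{\alpha\in\Ord}$ with
only identities as homomorphisms between them.

Let $\Fcal$ be the category of set-indexed families of pairs of graphs, in
which some members are \emph{marked}. A morphism consists of a map of index
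sets preserving marks, together with a morphism of pairs from each member to
its image. This is the category of models of a many-sorted universal Horn
theory, so it is locally finitely presentable.

Let $T_\alpha$ be the family whose only member is $(G_\alpha,H_\alpha)$,
unmarked, and let $T'_\alpha$ be the same family with its member marked. Let
$B_\beta$ be the family whose members, all marked, are $(G_\gamma,H_\gamma)$
for $\gamma<\beta$, and $(G_\beta,1)$, where $1$ is the terminal graph.
\end{construction}

\begin{lemma}\label{lem:gap}
There is exactly one map $T_\alpha\to B_\beta$ for all $\alpha$ and $\beta$.
No object of $\Fcal$ both receives a map from every $T_\alpha$ and maps to
every $B_\beta$.
\end{lemma}

\begin{proof}
The pair $(G_\alpha,H_\alpha)$ maps to $(G_\gamma,H_\gamma)$ if and only if
$\alpha=\gamma$, and to $(G_\beta,1)$ if and only if $\alpha\geqslant\beta$.
These maps are unique, which proves the first claim.

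Suppose that $Z$ receives a map from every $T_\alpha$. As $Z$ has only a set
of members, one of them receives maps from both $T_\alpha$ and $T_{\alpha'}$
for some $\alpha<\alpha'$. For $\beta>\alpha'$, no member of $B_\beta$ does.
So $Z$ does not map to $B_\beta$.
\end{proof}

\begin{construction}\label{constr:discrete}
Let $\Dcal\subset\Fcal$ be a full reflective subcategory. The maps inverted
by the reflector are the left class of an orthogonal factorization system
\cite[Section 3]{CHK}. They are thus the weak equivalences of a Quillen model
structure $\Fcal_\Dcal$ in which every map is a cofibration (see also
\cite{Salch}). Its fibrant objects are the objects of $\Dcal$, and its
homotopy category is $\Dcal$. In it, $\nabla i$ is weakly equivalent to the
codiagonal of $i$. So for a class $S$ of maps of $\Fcal$, the $S$-local
objects are the objects of $\Dcal$ orthogonal to $S$.

For $\Dcal=\Fcal$ we get the trivial model structure, which is proper,
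combinatorial, and defined in a self-dual way.
\end{construction}

In a left Bousfield localization, a fibrant replacement of $\emptyset$ is a
local object that maps to every local object. We use this and its dual.

\begin{proof}[Failure of \ref{m:left} and \ref{m:right}]
Give $\Fcal$ the trivial model structure. For
$S=\{\emptyset\to T_\alpha\}_\alpha$, the local objects are those receiving
exactly one map from each $T_\alpha$. They include every $B_\beta$. By
Lemma~\ref{lem:gap}, no local object maps to all local objects.

For $S=\{B_\beta\to1\}_\beta$, the colocal objects are those with exactly one
map to each $B_\beta$. They include every $T_\alpha$. By
Lemma~\ref{lem:gap}, no colocal object receives a map from all colocal
objects.
\end{proof}

\begin{proof}[Failure of \ref{m:one}]
Let $\Dcal\subset\Fcal$ consist of the objects $D$ with the following property
for every $\alpha$: if $D$ receives a map from $T'_\gamma$ for all
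$\gamma<\alpha$, then there is exactly one map $T_\alpha\to D$. This is
orthogonality to the maps
\[ \coprod_{\gamma<\alpha}T'_\gamma\longrightarrow
   T_\alpha\sqcup\coprod_{\gamma<\alpha}T'_\gamma, \]
so $\Dcal$ is closed under limits.

We show that $\Dcal$ is reflective by checking the solution set condition.
Factor a map $Z\to D$, with $D\in\Dcal$, as a strong epimorphism $Z\to Z'$
followed by a monomorphism. Let $\theta$ be the least ordinal such that there
is no map $T'_\theta\to Z'$, or $\infty$ if there is none. For an ordinal
$\alpha\leqslant\theta$ there is exactly one map $T_\alpha\to D$, hence at
most one map $T_\alpha\to Z'$. There is one if $\alpha<\theta$.

So $Z'\in\Dcal$, unless $\theta$ is an ordinal and there is no map
$T_\theta\to Z'$. In that case $Z'\sqcup T_\theta$ is in $\Dcal$, because the
new member is unmarked, is rigid, and receives no map from any other
$T_\alpha$. Moreover $Z'\to D$ extends to $Z'\sqcup T_\theta$. In both cases
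$Z\to D$ factors through an object of $\Dcal$ that depends only on the
quotient $Z'$. As $\Fcal$ is co-well-powered, this is a solution set.

Now consider $\Fcal_\Dcal$. Let $s$ be the map from the family with the single
unmarked member $(\emptyset,\emptyset)$ to the same family with its member
marked. The $\{s\}$-local objects are the objects of $\Dcal$ whose members are
all marked. They include every $B_\beta$. By induction on $\alpha$, each of
them receives a map from every $T_\alpha$. By Lemma~\ref{lem:gap}, no local
object maps to all local objects, so there is no left Bousfield localization
at $s$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Accessible localizations}
\label{sec:accessible}

From now on no large cardinal axiom is assumed.

\begin{theorem}\label{th:accessible}
Let $\Ccal$ be an accessible weak model category and $S$ any class of arrows
of $\Ho(\Ccal)$. The following are equivalent.
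\begin{enumerate}
\item\label{a1} $\Ccal$ has an accessible left Bousfield localization at $S$.
\item\label{a2} There are an accessible functor $T\colon\Ccal\to\Ccal$ and a
natural transformation $\eta\colon\mathrm{Id}\to T$ such that an object $X$ is
$S$-local if and only if $\eta_X$ has a retraction.
\item\label{a3} $\Lb_S\Ccal$ and $\Lb^c_S\Ccal$ exist and are accessible.
\end{enumerate}
The same holds for right localizations, with \ref{a2} replaced by the
existence of an accessible functor $T$ and a natural transformation
$\epsilon\colon T\to\mathrm{Id}$ such that $X$ is $S$-colocal if and only if
$\epsilon_X$ has a section.
\end{theorem}

The functor $T$ is not required to preserve equivalences or to be homotopy
idempotent. This is in contrast with theorems of Bousfield--Friedlander type,
such as V.~Carmona's for semi-model categories \cite{Carmona}.

We use the following results of \cite{H}, where their original sources are
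given. Accessible weak factorization systems are stable under finite
intersections of left classes, finite intersections of right classes, inverse
image of the left class by a left adjoint, and inverse image of the right class
by a right adjoint, all between locally presentable categories
\cite[Theorem B.8]{H}. The (co)algebras for an accessible (co)pointed
endofunctor of a locally presentable category form a locally presentable
category, whose forgetful functor is a right (resp.\ left) adjoint. Locally
presentable categories are stable under pseudo-pullbacks of right adjoints, and
of left adjoints, and the projections are adjoints of the same kind
\cite[Theorem A.2]{H}.

\begin{lemma}\label{lem:fibgen}
Let $\Acal$ and $\Ccal$ be locally presentable, and let
$U\colon\Acal\to\Ccal^\rightarrow$ be a functor with image $P$. If $U$ is a
right adjoint, then ${}^\square P$ is the left class of an accessible weak
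factorization system on $\Ccal$. If $U$ is a left adjoint, then $P^\square$ is
the right class of one.
\end{lemma}

\begin{proof}
Suppose that $U$ is a right adjoint. For $a\in\Acal$, let $q_a$ be the map
$(a\xrightarrow{=}a)\to(a\to1)$ of $\Acal^\rightarrow$. Consider any map
$u\colon(X_1\to X_0)\to(Y_1\to Y_0)$ of $\Acal^\rightarrow$, and put
$W=X_0\sqcup_{X_1}Y_1$. Then $u$ lifts against $q_a$ if and only if every map
$W\to a$ extends along $W\to Y_0$. So $u$ lifts against all the $q_a$ if and
only if $W\to Y_0$ is a split monomorphism.

Every such map $u$ factors as
\[ (X_1\to X_0)\longrightarrow(Y_1\to W\times Y_0)
   \longrightarrow(Y_1\to Y_0). \]
The first map lifts against all the $q_a$, since $W\to W\times Y_0$ is split,
and the second is a pullback of $q_W$. This factorization is built from finite
limits and colimits, so it is an accessible functor of $u$. Hence
${}^\square\{q_a\}$ is the left class of an accessible weak factorization
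system on $\Acal^\rightarrow$.

Write $Ua=(U_0a\to U_1a)$. The functors $U_0$ and $U_1$ have left adjoints
$F_0$ and $F_1$, and the mate of $U_0\to U_1$ is a transformation
$F_1\to F_0$. The functor $G\colon\Ccal\to\Acal^\rightarrow$ given by
$GX=(F_1X\to F_0X)$ preserves colimits, so it is a left adjoint. The map
$\Hom(GX,q_a)$ is naturally identified with $\Hom(X,U_0a)\to\Hom(X,U_1a)$.
Therefore ${}^\square P=G^{-1}({}^\square\{q_a\})$, which proves the first
claim.

The second claim is proved dually. The dual factorization is again built from
finite limits and colimits, so it is accessible. The dual of $G$ is accessible
and preserves limits, so it is a right adjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:accessible}]
Proposition~\ref{prop:loc} gives \ref{a3}$\Rightarrow$\ref{a1}. For
\ref{a1}$\Rightarrow$\ref{a2}, take $T$ to be an accessible fibrant
replacement functor of the localization.

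Assume \ref{a2}. An accessible factorization for (anodyne cofibrations,
fibrations) gives an accessible pointed endofunctor $R$ of
$\Ccal^\rightarrow$. An arrow admits an $R$-algebra structure if and only if
it is a fibration. Form the pseudo-pullback of right adjoints
\[ \Acal=R\text{-Alg}\times_{\Ccal\times\Ccal}
   (T\text{-Alg}\times T\text{-Alg}), \]
where an $R$-algebra is sent to its domain and codomain. Then $\Acal$ is
locally presentable, and $\Acal\to\Ccal^\rightarrow$ is a right adjoint whose
image is $P_S$. By Lemma~\ref{lem:fibgen}, ${}^\square P_S$ is the left class
of an accessible system. So is its intersection $A_S$ with the cofibrations.

By \cite[Lemma 4.7(1)]{H}, the members of $A_S$ with cofibrant domain also
generate an accessible system. Intersecting its right class with the
fibrations shows that $A^c_S$ is the left class of an accessible system. This
proves \ref{a3}.

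For right localizations one uses coalgebras, the second part of
Lemma~\ref{lem:fibgen}, and \cite[Lemma 4.7(2)]{H} in the same way.
\end{proof}

\end{document}
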